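\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rsym}{\R^{3\times3}_{\mathrm{sym}}}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert#1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}

\begin{document}
\title[Decay for the Maxwell system by trace interpolation]{Trace Interpolation and a Short Proof of Decay for the Quasilinear Maxwell System with Absorbing Boundary}
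\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q61, 35L50, 35B40}
\keywords{Quasilinear Maxwell system, absorbing boundary, tangential trace, Morawetz multiplier, exponential decay}

\begin{abstract}
Nutt and Schnaubelt proved that small solutions of the quasilinear Maxwell system with a state dependent absorbing boundary condition are global and decay exponentially. Their theorem needs a nontrapping condition on the coefficients, but no starshapedness of the domain. We give a short proof under the same hypotheses. An interpolation between two energy estimates for the tangential trace replaces both the pseudodifferential trace estimate and the elliptic theory for the absorbing boundary condition.
\end{abstract}

\maketitle

\section{Introduction}

In a medium with an instantaneous nonlinear response, Maxwell's equations form a quasilinear hyperbolic system. Waves cannot disperse in a bounded domain, so one relies on damping to keep small solutions regular for all times. Here the damping comes from a conducting surface. We consider
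\begin{align}
 \partial_t(\epsilon(x,E)E)=\curl H,\quad \partial_t(\mu(x,H)H)&=-\curl E &&\text{in }\Omega,\label{eq:max}\\
 \div(\epsilon(x,E)E)=\div(\mu(x,H)H)&=0 &&\text{in }\Omega,\label{eq:div}\\
 H\times\nu+\big(\lambda(x,E\times\nu)(E\times\nu)\big)\times\nu&=0 &&\text{on }\Gamma,\label{eq:bc}\\
 (E,H)(0)&=(E^{(0)},H^{(0)}) &&\text{in }\Omega,\label{eq:ic}
\end{align}
for $t\ge0$, where $\Omega\subseteq\R^3$ is a bounded domain with boundary $\Gamma$ and outer unit normal $\nu$. The permittivity $\epsilon$, the permeability $\mu$, and the surface conductivity $\lambda$ are matrix-valued.

For linear $\epsilon$ and $\mu$, boundary stabilization was studied in \cite{ELN}, among other works. The local $H^3$-theory of \eqref{eq:max}--\eqref{eq:ic} is due to Schnaubelt and Spitz \cite{SS}. Pokojovy and Schnaubelt \cite{PS} obtained exponential decay of small solutions for strictly starshaped $\Omega$ and $\lambda=\lambda(x)$, building on the treatment of interior damping in \cite{LPS}. Both restrictions were removed by Nutt and Schnaubelt in Theorem~3.1 of \cite{NS}, which is the result we reprove.

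The proof in \cite{NS} has two difficult parts. First, without starshapedness the Morawetz multiplier leaves the normal traces of the fields uncontrolled. They are estimated by means of Eller's pseudodifferential collar operator \cite{El}, in the spirit of the work of Lasiecka and Triggiani \cite{LT} on the wave equation. Second, space derivatives are recovered from time derivatives. This uses a div-curl theory for the coupled condition \eqref{eq:bc} and the analysis of tangential and normal derivatives near $\Gamma$ from \cite{PS}.

We replace both parts by one observation on the tangential trace $g$ of $(E,H)$. The energy identity gives two bounds on $g$. The time derivatives $\partial_t^jg$, $j\le 3$, are controlled by the dissipation. All other derivatives of $g$ up to order three obey a crude bound, which has the size of the quantity we want to estimate. This is enough for any norm of $g$ lying strictly between the two. For instance, one integration by parts in time yields
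\[
 \norm{\partial_t^2g}_{L^2_tH^1(\Gamma)}^2\lesssim \norm{\partial_tg}_{L^2_tH^2(\Gamma)}\,\norm{\partial_t^3g}_{L^2_tL^2(\Gamma)}+\text{endpoint terms}.
\]
By \eqref{eq:max}, the normal trace of $\partial_t^3(\epsilon E,\mu H)$ consists of first surface derivatives of $\partial_t^2g$, so this inequality settles the first difficulty. The classical div-curl estimate with given tangential trace only needs $5/2$ derivatives of $g$, which settles the second. Moreover, the multiplier has to be applied only to $\partial_t^3(E,H)$.

The individual tools are known. The multiplier computation is that of \cite{El,PS}, and the link between normal and tangential traces is also exploited in \cite{NS}. The energy estimates for time derivatives and the concluding bootstrap follow \cite{LPS,PS}. Energy estimates for tangential derivatives are standard in the local theory, see \cite{Ra,SS}, and the interpolation is a case of the intermediate derivative inequalities in \cite{LM}. Our contribution is to combine them so that the two parts described above become unnecessary. Besides basic facts on Sobolev spaces, we quote only local wellposedness and classical elliptic estimates. We use the $H^3$-regularity of the solution, and we do not reprove the additional results of \cite{NS} on linear problems with $C^1$-coefficients.

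Section~\ref{sec:main} deduces the theorem from four propositions, which are proved in Sections~\ref{sec:energy}--\ref{sec:reg}. The appendix contains the div-curl estimate.

\section{Notation, hypotheses and preliminaries}

Let $\Omega\subseteq\R^3$ be a bounded domain with $C^5$-boundary $\Gamma$. For $\kappa\in\{\epsilon,\mu,\lambda\}$ let $\kappa^\dd(x,\xi)$ be the Jacobian of $\xi\mapsto\kappa(x,\xi)\xi$. As in \cite{NS} we assume, for some $\eta>0$, that
\begin{equation}\label{eq:ass}
\begin{gathered}
 \epsilon,\mu,\partial_{\xi_j}\epsilon,\partial_{\xi_j}\mu\in C^3(\overline\Omega\times\R^3,\Rsym),\qquad
 \lambda,\partial_{\xi_j}\lambda\in C^3(\Gamma\times\R^3,\Rsym),\\
 \lambda\nu^\perp\subseteq\nu^\perp,\qquad \kappa^\dd=(\kappa^\dd)^\top,\qquad \kappa(\cdot,0)\ge2\eta I\quad\text{for }\kappa\in\{\epsilon,\mu,\lambda\}.
\end{gathered}
\end{equation}
Put $A_0=\diag(\epsilon(\cdot,0),\mu(\cdot,0))$ and $m(x)=x-x_0$ for a fixed point $x_0$. The nontrapping condition reads
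\begin{equation}\label{eq:nt}
 A_0+(m\cdot\nabla)A_0\ge\overline\eta A_0\quad\text{on }\overline\Omega\quad\text{for some }\overline\eta>0.
\end{equation}

For a compact time interval $J$ we set
\[
 G^k=\bigcap_{j=0}^kC^j(J,H^{k-j}(\Omega)),\qquad \tn{w(t)}_k^2=\sum_{j=0}^k\norm{\partial_t^jw(t)}_{H^{k-j}(\Omega)}^2 .
\]
The norm of $L^2(\Omega)$ is written $\norm{\cdot}$. On $\Gamma$ we use $|w|_r=\norm{S^rw}_{L^2(\Gamma)}$, where $S=(1-\Delta_\Gamma)^{1/2}$ acts on each component. For $0\le r\le3$ this is an equivalent norm on $H^r(\Gamma)$. The tangential part of a vector field on $\Gamma$ is $w_\tau=Pw$ with $P=I-\nu\nu^\top$, and $(u,v)_\tau=(u_\tau,v_\tau)$. We abbreviate
\begin{gather*}
 U=(E,H),\qquad g=U_\tau,\qquad \M(u,v)=(\curl v,-\curl u),\qquad L=A\partial_t-\M,\\
 A=\diag(\alpha,\beta)=\diag\big(\epsilon^\dd(\cdot,E),\mu^\dd(\cdot,H)\big),\qquad \Lambda=\lambda^\dd(\cdot,E\times\nu).
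\end{gather*}
Then \eqref{eq:max} and \eqref{eq:bc} become
\begin{equation}\label{eq:short}
 LU=0\quad\text{in }\Omega,\qquad H_\tau=-\lambda(\cdot,E\times\nu)(E\times\nu)\quad\text{on }\Gamma.
\end{equation}

The equation $\partial_tU=A^{-1}\M U$ determines $\partial_t^jU(0)$ from $U^{(0)}=(E^{(0)},H^{(0)})$. Small data $U^{(0)}\in H^3(\Omega)$ are called \emph{compatible} if, with these values, \eqref{eq:bc} and its first two time derivatives hold at $t=0$. We take the following local result from Theorem~6.4 of \cite{SS}, on which \cite{NS} and \cite{PS} also rest.

\begin{Theorem}\label{thm:local}
Assume \eqref{eq:ass}. There is $\delta_0>0$ such that for compatible data with $\norm{U^{(0)}}_{H^3}\le\delta_0$ the problem \eqref{eq:max}, \eqref{eq:bc}, \eqref{eq:ic} has a unique maximal solution $U$ on an interval $[0,\Tmax)$ in the class
\[
 U\in G^3,\quad g\in H^3(J\times\Gamma)\qquad\text{for all compact intervals }J\subseteq[0,\Tmax).
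\]
If $\norm{U(t)}_{H^3}\le\delta_0$ for all $t<\Tmax$, then $\Tmax=\infty$.
\end{Theorem}

We assume that \eqref{eq:div} holds at $t=0$. It then holds for all $t$, by \eqref{eq:max}. We measure the solution by
\begin{gather*}
 z=\tn{U}_3^2,\qquad e=\norm{\partial_t^3U}^2,\\
 d=\sum_{j=0}^3|\partial_t^jg|_0^2,\qquad \ell=\sum_{j=0}^2|\partial_t^jg|_{5/2-j}^2,\qquad y=\sum_{j=0}^3|\partial_t^jg|_{3-j}^2 .
\end{gather*}
For $0<\delta\le\min\{1,\delta_0\}$ and data with $z(0)<\delta^2$, let
\[
 T_*=\sup\{T<\Tmax\mid z\le\delta^2\text{ on }[0,T]\}.
\]
From now on $0\le s\le t<T_*$. The constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $\Omega$, $x_0$, and the material laws. In particular they are independent of $s$, $t$, $\delta$, and the data. Clearly $d\le y$ and $e\le z$, and the trace theorem gives $\ell\lesssim z$.

Sobolev's embedding yields the usual product and composition rules
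\begin{equation}\label{eq:prod}
 \tn{vw}_j\lesssim\tn{v}_k\tn{w}_j,\qquad \theta(\cdot,U)\in G^3,\qquad \tn{\theta(\cdot,U)}_3\le C_\theta
\end{equation}
for $k\in\{2,3\}$, $0\le j\le k$, and $\theta\in C^3(\overline\Omega\times\R^6)$. It also shows that $U$, $A-A_0$, and their first derivatives in $(t,x)$ are pointwise $O(z^{1/2})$, and that $\tn{\partial_tA}_2\lesssim z^{1/2}$. We always take $\delta$ so small that
\begin{equation}\label{eq:pos}
 A\ge\eta I,\qquad \Lambda\ge\eta I,\qquad A+(m\cdot\nabla)A\ge\eta\overline\eta I .
\end{equation}
Differentiating $\partial_tU=A^{-1}\M U$ twice in time, one gets $z(0)\lesssim\norm{U^{(0)}}_{H^3}^2$ for small data.

Extend $\nu$ to a field in $C_c^4(\R^3)$. Let $Z_0=\partial_t$, and let $Z_1,Z_2,Z_3$ be the components of $\nu\times\nabla$. These three vector fields are tangent to $\Gamma$ and span its tangent planes. We write $Z$ for any of $Z_0,\dots,Z_3$, and $Z^a$ for a product of $|a|$ of them.

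\begin{Lemma}\label{lem:comm}
For $|a|=k\le3$ we have $LZ^aU\in G^{3-k}$ and
\[
 \tn{LZ^aU}_{3-k}\lesssim z^{1/2},\qquad \tn{L\partial_t^kU}_{3-k}\lesssim z .
\]
\end{Lemma}

\begin{proof}
Start from $LU=0$ and argue by induction, using \eqref{eq:prod} and
\begin{equation}\label{eq:comm}
 LZY=ZLY-(ZA)\partial_tY+[Z,\M]Y .
\end{equation}
Here $\tn{ZA}_2\lesssim1$, and $[Z,\M]$ is a first order operator with $C^3$-coefficients. For $Z=\partial_t$ the commutator vanishes and $\tn{ZA}_2\lesssim z^{1/2}$.
\end{proof}

\section{The decay theorem}\label{sec:main}

\begin{Theorem}[Theorem~3.1 of \cite{NS}]\label{thm:main}
Let $\Omega\subseteq\R^3$ be a bounded domain with $C^5$-boundary such that $\R^3\setminus\Omega$ is connected, and assume \eqref{eq:ass} and \eqref{eq:nt}. Then there are $M,\omega,r>0$ with the following property. If $U^{(0)}\in H^3(\Omega)^6$ is compatible, satisfies \eqref{eq:div}, and has norm at most $r$, then \eqref{eq:max}--\eqref{eq:ic} has a unique $G^3$-solution on $[0,\infty)$, and
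\[
 \max_{0\le j\le3}\norm{\partial_t^jU(t)}_{H^{3-j}(\Omega)}^2\le M\mathrm{e}^{-\omega t}\norm{U^{(0)}}_{H^3(\Omega)}^2\qquad\text{for all }t\ge0.
\]
\end{Theorem}

The next four propositions hold under the hypotheses of this theorem, for sufficiently small $\delta$. They are stated in terms of
\[
 N=z(s)+\int_s^tz\qquad\text{and}\qquad n=z(s)+\delta\int_s^tz .
\]
Note that $n\le N$. Our goal is the reverse inequality $N\lesssim n$. We start with the two energy estimates described in the introduction.

\begin{Proposition}\label{prop:energy}
We have $e(t)+\int_s^td\lesssim n$ and $\int_s^ty\lesssim N$.
\end{Proposition}

Interpolating between them, we gain a positive power of $n$ for intermediate norms of the trace.

\begin{Proposition}\label{prop:trace}
We have $\ell(t)\lesssim N$ and $\int_s^t\big(\ell+|\partial_t^2g|_1^2\big)\lesssim N^{5/6}n^{1/6}$.
\end{Proposition}

These norms are precisely the boundary terms in the following observability and regularity estimates.

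\begin{Proposition}\label{prop:obs}
We have $\int_s^te\lesssim n+\int_s^t|\partial_t^2g|_1^2$.
\end{Proposition}

\begin{Proposition}\label{prop:reg}
We have $z(t)\lesssim e(t)+\ell(t)$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:reg}, \ref{prop:obs}, and \ref{prop:trace} give
\[
 N\lesssim z(s)+\int_s^t(e+\ell)\lesssim n+N^{5/6}n^{1/6}\lesssim N^{5/6}n^{1/6}.
\]
Hence $N\le Cn\le Cz(s)+C\delta N$ with $C$ independent of $\delta$. Fixing $\delta\le1/(2C)$, we obtain $N\lesssim z(s)$. Moreover, $z(t)\lesssim e(t)+\ell(t)\lesssim N$ by Propositions~\ref{prop:reg}, \ref{prop:energy}, and \ref{prop:trace}. So there is $K\ge1$ with
\begin{equation}\label{eq:datko}
 z(t)+\int_s^tz\le Kz(s)\qquad\text{for }0\le s\le t<T_*.
\end{equation}

Choose $r\le\delta_0$ so small that $Kz(0)\le\delta^2/2$. Then $z\le\delta^2/2$ on $[0,T_*)$, and the continuity of $z$ forces $T_*=\Tmax$. Theorem~\ref{thm:local} now shows $\Tmax=\infty$. Two applications of \eqref{eq:datko} yield
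\[
 Tz(s+T)\le K\int_s^{s+T}z\le K^2z(s).
\]
For $T=2K^2$ we get $z(s+T)\le z(s)/2$, and therefore
\[
 z(t)\le2K\,2^{-t/T}z(0)\lesssim2^{-t/T}\norm{U^{(0)}}_{H^3}^2.
\]
Uniqueness holds by Theorem~\ref{thm:local}, and in the whole class $G^3$ by Remark~\ref{rem:unique}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
\textit{1) The energy identity.}
For $W=(u,v)\in G^1$ we have $W\cdot\M W=-\div(u\times v)$. Since $A$ is symmetric, it follows that
\begin{equation}\label{eq:energy}
 \Big[\int_\Omega AW\cdot W\Big]_s^t=\int_s^t\!\!\int_\Omega\big(2LW+(\partial_tA)W\big)\cdot W+2\int_s^t\!\!\int_\Gamma v_\tau\cdot(u_\tau\times\nu).
\end{equation}
This applies to $W=Z^aU$ with $|a|\le2$.

We extend it to $W=ZY$, where $Y=Z^bU$ and $|b|=2$. The flow $\Phi_h$ of $Z$ preserves $\R\times\Omega$ and $\R\times\Gamma$. Set $D_hY=(Y\circ\Phi_h-Y)/h$ for small $h>0$. Then $D_hY\in G^1$ and
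\begin{equation}\label{eq:diffquot}
 LD_hY=D_hLY-(D_hA)(\partial_tY)\circ\Phi_h+[D_h,\M]Y.
\end{equation}
Recall that $Y,LY\in G^1$ and $A\in C^1$, and note that
\[
 [\partial_j,D_h]Y=\sum_{i=1}^3h^{-1}(\partial_j\Phi_h^i-\partial_j\Phi_0^i)\,(\partial_iY)\circ\Phi_h\longrightarrow[\partial_j,Z]Y\quad\text{in }G^0
\]
as $h\to0$. In view of \eqref{eq:comm}, we thus have $D_hY\to W$ and $LD_hY\to LW$ in $G^0$. By the Leibniz rule, $Y_\tau-Z^bg$ is a combination of the traces of $U$ and $Z_iU$ with $C^2$-coefficients. Hence $Y_\tau\in H^1(J\times\Gamma)$, and
\[
 (D_hY)_\tau=D_h(Y_\tau)-(D_hP)\,Y\circ\Phi_h\longrightarrow Z(Y_\tau)-(ZP)Y\eqqcolon W_\tau
\]
in $L^2(J\times\Gamma)$. So \eqref{eq:energy} is valid for all $W=Z^aU$ with $|a|\le3$.

\smallskip
\textit{2) The boundary term.}
Let $W=(u,v)=Z^aU$ with $|a|\le 3$, and put $q=\sum_{|b|\le2}|Z^bU|$ on $\Gamma$. The trace theorem gives $|q|_0\lesssim z^{1/2}$. By the Leibniz rule,
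\begin{equation}\label{eq:Wtau}
 W_\tau=Z^ag+O(q),
\end{equation}
with no remainder if $Z^a=\partial_t^k$. Set $\xi=E_\tau\times\nu\in H^3(J\times\Gamma)$. Since $\xi$ and $Z\xi$ are pointwise $O(z^{1/2})$, the chain rule yields
\[
 Z^a\big(\lambda(\cdot,\xi)\xi\big)=\Lambda Z^a\xi+O(q).
\]
If $Z^a=\partial_t^k$ with $0\le k\le3$, each term of the remainder is at least quadratic in $\xi$, $\partial_t\xi$, $\partial_t^2\xi$, and it contains $\partial_t^2\xi$ at most once. The remainder is then $O(z^{1/2}q)$. Applying $Z^a$ to the boundary condition in \eqref{eq:short}, we arrive at
\[
 v_\tau=-\Lambda(u_\tau\times\nu)+\rho,\qquad
 |\rho|_0^2\lesssim\begin{cases}z&\text{in general},\\ z^2&\text{if }Z^a=\partial_t^k.\end{cases}
\]
Because $\Lambda$ is bounded and $\Lambda\ge\eta I$, there are $c,C>0$ with
\[
 2v_\tau\cdot(u_\tau\times\nu)\le-c|W_\tau|^2+C|\rho|^2\quad\text{on }\Gamma.
\]

\smallskip
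\textit{3) Conclusion.}
We insert this bound into \eqref{eq:energy} and use $\norm{W}\lesssim z^{1/2}$, obtaining
\[
 \norm{W(t)}^2+\int_s^t|W_\tau|_0^2\lesssim z(s)+\int_s^t\big(z^{1/2}\norm{LW}+z^{3/2}+|\rho|_0^2\big).
\]
For $W=\partial_t^kU$, Lemma~\ref{lem:comm} bounds the last integrand by $Cz^{3/2}\le C\delta z$. Summation over $k$ proves the first claim. For general $W=Z^aU$ the integrand is at most $Cz$. The second claim then follows from \eqref{eq:Wtau} and $y\lesssim\sum_{|a|\le3}|Z^ag|_0^2$.
\end{proof}

\begin{Remark}\label{rem:unique}
Let $\tilde U\in G^3$ be another solution with $\tilde U(s)=U(s)$, and set $W=(u,v)=U-\tilde U$. Then $|LW|\le C|W|$ on compact time intervals. On $\Gamma$ we have $v_\tau=-\tilde\Lambda(u_\tau\times\nu)$, where $\tilde\Lambda$ is the average of $\lambda^\dd$ along the segment from $\tilde E\times\nu$ to $E\times\nu$. This matrix is positive for times close to $s$. By \eqref{eq:energy} and Gronwall's inequality, $W$ vanishes shortly after $s$, and hence for all later times by continuation.
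\end{Remark}

\section{Trace interpolation}\label{sec:trace}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
The integrations by parts below are valid for every $g\in H^3(J\times\Gamma)$, as one sees by expanding $g$ in eigenfunctions of $S$. For $j\in\{0,1,2\}$ we have
\[
 |\partial_t^jg(t)|_{5/2-j}^2\le\ell(s)+2\int_s^t|\partial_t^jg|_{3-j}\,|\partial_t^{j+1}g|_{2-j}.
\]
The integrand is at most $y$, and for $j=2$ it is at most $(yd)^{1/2}$. Proposition~\ref{prop:energy} and $\ell(s)\lesssim z(s)\le n$ thus imply
\begin{equation}\label{eq:ends}
 \ell(t)\lesssim N,\qquad |\partial_t^2g(t)|_{1/2}^2\lesssim(Nn)^{1/2}.
\end{equation}

We next integrate by parts in time. With the scalar product of $L^2(\Gamma)$, this gives
\[
 \int_s^t|\partial_t^2g|_1^2=\Big[\big(S^{3/2}\partial_tg,\,S^{1/2}\partial_t^2g\big)\Big]_s^t-\int_s^t\big(S^2\partial_tg,\,\partial_t^3g\big).
\]
By \eqref{eq:ends} and Proposition~\ref{prop:energy}, the right-hand side is bounded by a constant times
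\[
 n+N^{1/2}(Nn)^{1/4}+(Nn)^{1/2}\le3N^{5/6}n^{1/6}.
\]

Finally, $|w|_{k-1/2}\le|w|_k^{1-1/(2k)}|w|_0^{1/(2k)}$ for $k\in\{1,2,3\}$. Since $d\le y$, this shows $\ell\le3y^{5/6}d^{1/6}$. H\"older's inequality and Proposition~\ref{prop:energy} then yield $\int_s^t\ell\lesssim N^{5/6}n^{1/6}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:obs}}

We first prove a linear estimate which involves no boundary condition.

\begin{Lemma}\label{lem:morawetz}
Every $Y\in G^2$ satisfies
\[
 \int_s^t\norm{\partial_tY}^2\lesssim\norm{\partial_tY(s)}^2+\norm{\partial_tY(t)}^2+\int_s^t\big(|\partial_tY_\tau|_0^2+|Y_\tau|_1^2+\tn{LY}_1^2\big).
\]
\end{Lemma}

\begin{proof}
Put $W=(u,v)=\partial_tY$ and $F=(F^1,F^2)=LY$. Both belong to $G^1$, and
\begin{equation}\label{eq:AW}
 AW=\M Y+F.
\end{equation}
It follows that $\partial_t(AW)=\M W+\partial_tF$, $\div(\alpha u)=\div F^1$, and $\div(\beta v)=\div F^2$. In particular,
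\[
 \partial_t\big(m\cdot(\alpha u\times\beta v)\big)=m\cdot(\curl u\times\alpha u+\curl v\times\beta v)+O(|\partial_tF|\,|W|).
\]
From $(\curl u\times w)_j=\sum_iw_i(\partial_iu_j-\partial_ju_i)$ and the symmetry of $\alpha$ we obtain the Morawetz identity
\begin{align*}
 m\cdot(\curl u\times\alpha u)&=\tfrac12u\cdot\big(\alpha+(m\cdot\nabla)\alpha\big)u-(m\cdot u)\div(\alpha u)\\
 &\quad+\div\big((m\cdot u)\alpha u-\tfrac12(u\cdot\alpha u)m\big),
\end{align*}
and likewise for $v$ and $\beta$. We integrate over $(s,t)\times\Omega$ and use \eqref{eq:pos} and Young's inequality. The result is
\begin{equation}\label{eq:mor}
 \int_s^t\norm{W}^2\lesssim\norm{W(s)}^2+\norm{W(t)}^2+\int_s^t\big(|W|_0^2+\tn{F}_1^2\big).
\end{equation}

It remains to bound the full trace of $W$. On $\Gamma$ we have
\[
 (\nu\cdot\alpha\nu)(\nu\cdot u)=\nu\cdot\alpha u-\nu\cdot\alpha u_\tau,
\]
and analogously for $v$. Therefore $|W|\lesssim|W_\tau|+|\nu\cdot\alpha u|+|\nu\cdot\beta v|$. We express the last two terms by \eqref{eq:AW} and the classical formula $\nu\cdot\curl w=\div_\Gamma(w_\tau\times\nu)$ for $w\in H^2(\Omega)$. Together with the trace theorem for $F$, this gives
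\[
 |W|_0\lesssim|W_\tau|_0+|Y_\tau|_1+\tn{F}_1.
\]
The assertion now follows from \eqref{eq:mor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
We apply the lemma to $Y=D_h\partial_tU\in G^2$, where $D_h$ is the difference quotient in time, and let $h\to0$. Then $\partial_tY\to\partial_t^3U$ in $G^0$ and $Y_\tau\to\partial_t^2g$ in $H^1(J\times\Gamma)$. Since $L\partial_tU\in G^2$ and $D_hA\to\partial_tA$ in $G^2$, formulas \eqref{eq:diffquot} and \eqref{eq:prod} show that $LY\to L\partial_t^2U$ in $G^1$. By Lemma~\ref{lem:comm} we infer
\[
 \int_s^te\lesssim e(s)+e(t)+\int_s^t\big(d+|\partial_t^2g|_1^2+z^2\big).
\]
Here $e(s)\le n$ and $\int_s^tz^2\le n$, and Proposition~\ref{prop:energy} bounds $e(t)+\int_s^td$.
\end{proof}

\section{Proof of Proposition~\ref{prop:reg}}\label{sec:reg}

\begin{proof}
We freeze the coefficients by writing $(\epsilon(\cdot,E)E,\mu(\cdot,H)H)=A_0U+R$. The first component of $R=(R^1,R^2)$ is
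\[
 R^1=\sum_{i=1}^3E_i\,\theta_i(\cdot,E)E,\qquad \theta_i(x,\xi)=\int_0^1(\partial_{\xi_i}\epsilon)(x,\sigma\xi)\,\dd\sigma,
\]
and $R^2$ has the same form. Since $\theta_i\in C^3$ by \eqref{eq:ass}, the rules \eqref{eq:prod} yield $\tn{R}_3\lesssim z$. For $j\in\{0,1,2\}$, equations \eqref{eq:max} and \eqref{eq:div} imply
\begin{gather*}
 \M\partial_t^jU=A_0\partial_t^{j+1}U+\partial_t^{j+1}R,\\
 \div(\epsilon(\cdot,0)\partial_t^jE)=-\div\partial_t^jR^1,\qquad \div(\mu(\cdot,0)\partial_t^jH)=-\div\partial_t^jR^2.
\end{gather*}
Lemma~\ref{lem:divcurl} with $k=3-j$ therefore gives
\[
 \norm{\partial_t^jU}_{H^{3-j}}\lesssim\norm{\partial_t^{j+1}U}_{H^{2-j}}+z+\ell^{1/2}.
\]
Using this for $j=2,1,0$ in turn, we find $z\lesssim e+\ell+z^2$. The last term is at most $\delta^2z$ and can be absorbed for small $\delta$.
\end{proof}

\appendix
\section{The div-curl estimate with given tangential trace}

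The following estimate is classical. It concerns a single field and does not involve the condition \eqref{eq:bc}. We derive it from the case of constant coefficients. This is the only place where the connectedness of the complement enters.

\begin{Lemma}\label{lem:divcurl}
Let $\Omega$ be as in Theorem~\ref{thm:main}, and let $\gamma\in C^3(\overline\Omega,\Rsym)$ be positive definite. For $k\in\{1,2,3\}$ and $u\in H^k(\Omega)^3$ we have
\[
 \norm{u}_{H^k}\le C_\gamma\big(\norm{\curl u}_{H^{k-1}}+\norm{\div(\gamma u)}_{H^{k-1}}+|u_\tau|_{k-1/2}\big).
\]
\end{Lemma}

\begin{proof}
On a bounded $C^{k,1}$-domain, Corollary~2.15 of \cite{ABDG} states that
\[
 \norm{w}_{H^k}\lesssim\norm{w}+\norm{\curl w}_{H^{k-1}}+\norm{\div w}_{H^{k-1}}+\norm{w\times\nu}_{H^{k-1/2}(\Gamma)}.
\]
Suppose that the last three terms vanish. Then the zero extension of $w$ is curl free on $\R^3$, and so it equals $\nabla p$ for some $p\in H^1_{\mathrm{loc}}(\R^3)$. As the exterior of $\Omega$ is connected, we may take $p=0$ there. Thus $p\in H_0^1(\Omega)$ is harmonic, and $w=0$. By the usual compactness argument with Rellich's theorem, the term $\norm{w}$ can hence be dropped from the estimate.

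Now let $\varphi\in H^{k+1}(\Omega)\cap H_0^1(\Omega)$ solve $\Delta\varphi=\div u$. The field $w=u-\nabla\varphi$ is divergence free and has the same curl and tangential trace as $u$. Consequently,
\[
 \norm{w}_{H^k}\lesssim\norm{\curl u}_{H^{k-1}}+|u_\tau|_{k-1/2}.
\]
Moreover, $\div(\gamma\nabla\varphi)=\div(\gamma u)-\div(\gamma w)$. The $H^{k+1}$-estimate for the scalar Dirichlet problem (see Theorem~8.13 and Corollary~8.7 of \cite{GT}) gives
\[
 \norm{\varphi}_{H^{k+1}}\le C_\gamma\big(\norm{\div(\gamma u)}_{H^{k-1}}+\norm{w}_{H^k}\big).
\]
The last two inequalities prove the lemma.
\end{proof}

\end{document}
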